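# Dynamic Parameterized Problems on Unit Disk Graphs via Turning Numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we give a short proof of the results of An et al. (ISAAC 2024) on unit disk graphs under vertex insertions and deletions. Feedback Vertex Set and Cycle Packing admit $O(\log n)$ update time and $2^{O(\sqrt k)}$ query time. Vertex Cover and Triangle Hitting Set admit the same query time with constant amortized update time. $k$-Path/Cycle admits $2^{O(\sqrt k)}$ amortized update time and $O(k)$ query time. The main simplification comes from turning numbers: a simple polygon turns once, so cycles can be counted by adding up local terms. One ordinary dynamic program then answers the first four kinds of queries, without recording connectivity and without constructing a drawing.

## 1 Introduction

Let $V$ be a set of $n$ points in the plane. Its *unit disk graph* $G=\mathsf{UD}(V)$ joins two points whenever their distance is at most one. These graphs are a standard model of wireless networks. Many problems that remain NP-hard on them can be solved in time subexponential in the solution size [4, 5, 7, 13, 14].

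An et al. [1] extended this line of work to point sets that change by insertions and deletions. They considered five queries.

- **$k$-Path/Cycle:** report a path, or a cycle, on exactly $k$ vertices.
- **Vertex Cover:** report at most $k$ vertices meeting every edge.
- **Triangle Hitting Set:** report at most $k$ vertices meeting every triangle.
- **Feedback Vertex Set:** report at most $k$ vertices meeting every cycle.
- **Cycle Packing:** report $k$ cycles that share no vertex.

For the first problem, $k$ is fixed in advance. For the others, it comes with the query.

| Problem | Update time | Query time | Space |
|---|---|---|---|
| $k$-Path/Cycle\* | $2^{O(\sqrt k)}$ | $O(k)$ | $O(n)$ |
| Vertex Cover\* | $O(1)$ | $2^{O(\sqrt k)}$ | $O(n)$ |
| Triangle Hitting Set\* | $O(1)$ | $2^{O(\sqrt k)}$ | $O(n)$ |
| Feedback Vertex Set | $O(\log n)$ | $2^{O(\sqrt k)}$ | $O(n)$ |
| Cycle Packing | $O(\log n)$ | $2^{O(\sqrt k)}$ | $O(n)$ |

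*Table 1. The bounds of [1], except that the first row there uses $O(kn)$ space. Starred rows use hashing, and their update times are expected amortized. All other bounds are worst-case.*

**Our results.** We prove every row of Table 1. We keep the framework of [1], in which a dense core is stored explicitly and the long paths outside it are contracted using link-cut trees. The proof is simpler in three ways.

1. *Queries.* For Cycle Packing, [1] draws the kernel in a polygonal domain, builds a map sparsifier and a surface-cut decomposition, and enumerates $K_{z,z}$-free pairings using [5]. We need none of these steps. We color the cycles so that cycles of one color do not cross, and maximize the total turning. The same turning number, used as a sign, handles Feedback Vertex Set.
2. *Kernel size.* We maintain maximal packings of short cycles. The kernel bound becomes a short edge count, and the packings answer the query when the kernel is large.
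3. *Updates.* We use two small operations, and a potential bounds the number of calls.

The first row needs an additional argument. The static algorithm that [1] invokes for it [14, Theorem 1] finds cycles on *at least* $k$ vertices. For exactly $k$ vertices, the best earlier bound we know is $2^{O(\sqrt k\log k)}n^{O(1)}$ [13]. Appendix A proves the required statement, and the other four rows do not depend on it.

**Related work.** The static problems were studied by Fomin et al. [13, 14], de Berg et al. [7], and An and Oh [4, 5]. From [7] we take the idea of charging a clique the logarithm of its size. Lemma 1 appears in [5], and Lemma 12 is a variant of the structural lemmas of [5, 13].

On planar graphs, cycles are usually tracked by noncrossing pairings [12]. Orienting loops and spreading their weight over their turns is an idea of Baxter, Kelland and Wu [6] from statistical mechanics. The cancellation in Lemma 9 is the one behind the matrix-tree theorem, which Bodlaender et al. [9] used for treewidth algorithms. An Euler-type count of corners was recently used for planar Directed Feedback Vertex Set [17].

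In the dynamic setting, Alman et al. [2] treated Feedback Vertex Set on general graphs, with an update time that depends on $k$. Bertram et al. [8] maintain linear kernels on sparse graph classes, whereas unit disk graphs may contain large cliques.

## 2 Preliminaries

As in [1], we use a real RAM with the floor function. Edges of $G$ are drawn as segments.

**Grid.** The *cells* are half-open squares of side $2/3$, and $\Box_v$ is the cell containing $v$. The distance between two cells is the $\ell_\infty$ distance of their integer indices. Two cells are *near* if their distance is at most two, so each cell is near 25 cells, including itself. The points of a cell form a clique, and adjacent points lie in near cells.

We keep the nonempty cells in a dictionary, each with a list and a count of its points. An access takes $O(1)$ expected amortized time with hashing, or $O(\log n)$ worst-case time with a search tree. Queries never access the dictionary.

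**Crossings and turning numbers.**

**Lemma 1.** *If two vertex-disjoint edges intersect, then one of them forms a triangle with an end of the other.*

*Proof.* Let $ab$ and $cd$ meet at $z$, and let $a$ be the end closest to $z$ among the four. Then $|ac|\le |az|+|zc|\le |dz|+|zc|\le 1$. In the same way, $|ad|\le1$. ∎

Two overlapping edges with a common end also span a triangle. Hence every triangle-free induced subgraph of $G$ is drawn without crossings.

Let $\theta(uv)\in[0,2\pi)$ be the direction from $u$ to $v$. For a path $u,v,w$, let $\tau(u,v,w)$ be the integer for which
$$\theta(vw)-\theta(uv)+2\pi\,\tau(u,v,w)\in(-\pi,\pi].$$
This expression is the turning angle at $v$, and $\tau$ can be found by $O(1)$ sign tests. For a directed cycle $C$, let $\mathrm{rot}(C)$ be the sum of $\tau$ over its vertices. The $\theta$ terms cancel around $C$, so $2\pi\,\mathrm{rot}(C)$ is its total turning angle.

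Call a cycle *plain* if no two of its vertex-disjoint edges intersect. By Lemma 1, every cycle whose vertex set contains no triangle is plain. Triangles are also plain.

**Lemma 2.** *A plain directed cycle has $\mathrm{rot}=\pm1$, and at least one of its two orientations has $\mathrm{rot}=1$.*

*Proof.* A plain cycle is either a simple polygon or a triangle on three collinear points. A simple polygon turns by $2\pi$ counterclockwise and by $-2\pi$ clockwise [15]. A collinear triangle has turning angles $\pi,\pi,0$. ∎

**Link-cut tree.** Dynamic trees [18], in the form given in [3], store a forest in linear space. They support the following operations in $O(\log n)$ worst-case time:

- adding or removing an edge;
- finding the tree that contains a vertex;
- finding the *median* of three vertices, which is the vertex common to the three paths between them;
- returning a summary of the path between two vertices, provided that summaries of consecutive paths combine in constant time.

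Our summary consists of the first edge, the last edge, and the sum of $\tau$ over the inner vertices in each direction.

**Separators and treewidth.** We use two standard results.

- A planar graph with nonnegative vertex weights and costs has a vertex set of cost $O\big((\sum_v \mathrm{cost}(v)^2)^{1/2}\big)$ whose removal leaves components of at most $2/3$ of the total weight [11].
- For a graph of treewidth $w$, a tree decomposition of width $O(w)$ can be computed in time $2^{O(w)}$ times a polynomial in the size of the graph [10, Chapter 7].

**Sketches and labelings.** A *sketch* $K$ consists of a set $X\subseteq V$ and a family of *chains*. A chain is a path of $G$ with at least one inner vertex and with both ends in $X$. Its two ends may coincide. Its inner vertices lie outside $X$, in no triangle of $G$, and on no other chain. The *links* of $K$ are the chains and the edges of $G[X]$. We regard $K$ as a multigraph on $X$, in which a loop adds two to the degree.

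A cell contains at most two inner vertices, so it meets $O(1)$ chains. No edge of a chain lies in a triangle, so by Lemma 1 chains intersect only at common ends. An algorithm is given only the first and last edge of each chain.

Fix a constant $c$. A *labeling* gives each vertex and link of $K$ a label in $\{0,\dots,c\}$. It is *sparse* if, for each cell, at most $c$ of the vertices in it and links ending in it have nonzero labels.

A *local weight* assigns a function $w_\Box$ to each cell $\Box$ that contains a vertex of $X$. This function takes values in a commutative semiring and can be evaluated in time polynomial in $|X|$. It depends only on the labels of the vertices in cells near $\Box$ and of their incident links.

**Lemma 3.** *Let $N=|X|$. The sum of $\prod_\Box w_\Box(\lambda)$ over all sparse labelings $\lambda$ can be computed with $2^{O(\sqrt N)}$ steps and semiring operations. Over $(\max,+)$, an optimal labeling can be found within the same bound.*

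*Proof.* We first encode labelings by bits. Each chain gets $O(1)$ bits. Assign each edge of $G[X]$ to the cell of one of its ends. Let $m_\Box$ be the number of vertices of $X$ in cells near $\Box$. The labels of the vertices and assigned edges of $\Box$ include at most $c$ nonzero entries, so $O(\log(m_\Box+1))$ bits encode them.

Make $w_\Box$ zero if it reads an unused code or if sparsity fails at $\Box$. The sum now ranges over all bit strings. Let $H$ be the graph on the bits in which two bits are adjacent if some $w_\Box$ reads both. We claim that $H$ has treewidth $O(\sqrt N)$.

Call a cell *active* if it is within distance four of a cell containing a vertex of $X$. There are $O(N)$ active cells. For the analysis, perturb the chains slightly so that they avoid grid corners and cross grid lines transversally. Join two active cells if they share a side, or if a chain runs from one to the other without meeting an active cell in between. These pieces of chains are disjoint, so the resulting graph $P$ is planar.

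Give each bit a *region*:

- for a bit of a cell $\Box$, the cells within distance four of $\Box$;
- for a bit of a chain, the active cells that the chain meets and the cells near its ends.

Every region is connected in $P$, and every bit read by $w_\Box$ has $\Box$ in its region. Let $\mathrm{cost}(z)$ be the number of bits whose regions contain the cell $z$. If $M_z$ vertices of $X$ lie in cells within distance six of $z$, then $\mathrm{cost}(z)=O(1+\log(1+M_z))$. Therefore
$$\sum_z \mathrm{cost}(z)^2=O\Big(\sum_z(1+M_z)\Big)=O(N).$$

Apply the separator theorem to $P$ recursively, with weights $\mathrm{cost}(z)^2$. The separators at depth $i$ each cost $O((2/3)^{i/2}\sqrt N)$. Taking as a bag each separator together with its ancestors gives a tree decomposition of $P$ whose bags cost $O(\sqrt N)$. Now replace each cell in a bag by the bits whose regions contain it. Since regions are connected, we obtain a tree decomposition of $H$. This proves the claim.

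The algorithm never constructs $P$. It builds $H$ and computes a tree decomposition of width $O(\sqrt N)$. The bits read by $w_\Box$ form a clique of $H$, so we can assign $w_\Box$ to one bag containing them. We evaluate the sum bottom-up, with one table entry for each assignment of the bits of a bag. Over $(\max,+)$, backtracking gives an optimal labeling. ∎

## 3 Dynamic $k$-Path/Cycle Problem

In this section, we reduce the dynamic problem to the following static one, which is solved in Appendix A.

**Lemma 4.** *Suppose that the points lie in a block of $4k\times4k$ cells, each containing fewer than $k$ points. In $2^{O(\sqrt k)}$ time, we can find a path (or a cycle) on exactly $k$ vertices, or decide that there is none.*

**Data structure.** A *window* is a block of $4k\times 4k$ cells whose lower left cell has both indices divisible by $2k$. Each point lies in four windows, and every connected set of $k$ vertices lies in some window. For each window that contains a solution, we store one solution in a global doubly linked list. Such a window contains at least $k$ points, so the space is $O(n)$.

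**Update and query algorithms.** An update recomputes four windows. If a cell of the window has at least $k$ points, any $k$ of them form a solution. Otherwise we apply Lemma 4. A query reads the head of the list.

**Theorem 5.** *For fixed $k$, $k$-Path/Cycle has a data structure of size $O(n)$ with $2^{O(\sqrt k)}$ amortized update time. It answers decision queries in $O(1)$ time and reporting queries in $O(k)$ time.*

## 4 Dynamic Vertex Cover and Triangle Hitting Set Problems

In this section, the goal is to hit all cliques on $j$ vertices, where $j\in\{2,3\}$.

**Data structure.** We maintain a maximal family $\mathcal Q$ of vertex-disjoint $j$-cliques. A vertex is *covered* if it lies in a member of $\mathcal Q$, and *free* otherwise. By maximality, each cell has at most two free vertices, which we list separately.

The *core* $R$ consists of all vertices $v$ such that some cell near $\Box_v$ contains a covered vertex. Both $\mathcal Q$ and $R$ are kept in doubly linked lists.

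**Lemma 6.** *The core has the following properties.*

1. *It contains every $j$-clique, and $|R|=O(|\mathcal Q|)$.*
2. *A vertex outside $R$ has at most 50 neighbors. Every vertex has at most 50 neighbors outside $R$.*
3. *An update changes $O(1)$ elements of $R$ and takes $O(1)$ steps and dictionary accesses.*

*Proof.* Every $j$-clique has a covered vertex, so it lies in $R$. The core consists of the $j|\mathcal Q|$ covered vertices and at most 50 free vertices around each of them. This gives (1). A vertex outside $R$ is free, and so are all its neighbors. This gives (2).

An insertion creates one free vertex. Deleting a covered vertex dissolves its clique and frees at most two vertices. For each new free vertex in turn, if it is still free, we search the $O(1)$ free vertices in near cells for a $j$-clique containing it. If there is one, we add it to $\mathcal Q$. This restores maximality and changes the status of $O(1)$ vertices. Any other vertex that enters or leaves $R$ is free and lies in a cell near one of these, which gives (3). ∎

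**Query algorithm.** If $|\mathcal Q|>k$, we answer **no**. Otherwise $|R|=O(k)$, and we apply Lemma 3 over $(\max,+)$ to the sketch with $X=R$ and no chains.

A vertex has label 1 if it is *kept*, that is, not put in the hitting set. All other labels are 0. A solution keeps at most two vertices per cell, so its labeling is sparse. Let $w_\Box=-\infty$ if a vertex of $\Box$ lies in a kept $j$-clique. Otherwise let $w_\Box$ be the number of kept vertices in $\Box$. The vertices of $R$ not kept by an optimal labeling form a minimum hitting set.

**Theorem 7.** *Vertex Cover and Triangle Hitting Set have data structures of size $O(n)$ with $O(1)$ amortized update time and $2^{O(\sqrt k)}$ query time.*

## 5 Dynamic Feedback Vertex Set Problem

In this section, we describe a data structure that will also serve for Cycle Packing. We maintain $\mathcal Q$ and $R$ for $j=3$, using a search tree as the dictionary.

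### 5.1 Data Structure

**Skeleton.** For $X\subseteq V$, a *leg* of a component of $G\setminus X$ is an edge joining that component to $X$. We call $X$ *valid* if $R\subseteq X$ and $G\setminus X$ is a forest whose trees have at most two legs each.

A tree with two legs defines a chain, formed by the legs and the tree path between them. These chains make $X$ into a sketch $K$, the *skeleton*. A cycle of $G$ can pass through a tree only along its chain. Thus the cycles of $G$ correspond to the cycles of $K$, including loops and pairs of parallel links. This correspondence preserves vertex-disjointness in both directions.

A vertex of $X\setminus R$ is *loose* if it has no loop and has degree at most two in $K$. We maintain:

- a valid set $X$ with no loose vertex;
- the forest $G\setminus X$ in link-cut trees, with a record of the legs of each tree;
- for each chain, the sum of $\tau$ over its inner vertices, in both directions;
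- a maximal family $\mathcal S$ of vertex-disjoint cycles of $K\setminus R$ that have at most six links each.

The set $X$, the chains and $\mathcal S$ are kept in doubly linked lists. Edges of $G[X]$ are not stored, so the space is $O(n)$. The members of $\mathcal Q\cup\mathcal S$ are pairwise disjoint cycles of $G$. Let $\rho$ be their number.

**Lemma 8.** $|X|=O(\rho)$.

*Proof.* Let $Z$ consist of $R$ and the vertices of $K$ on cycles of $\mathcal S$. Then $|Z|=O(\rho)$. Put $Y=X\setminus Z$.

The graph $K[Y]$ is planar, because a subdivision of it lies in the triangle-free graph $G\setminus R$. By maximality of $\mathcal S$, it has no cycle with at most six links. Euler's formula therefore bounds its number of links by $7|Y|/5$.

A vertex of $Y$ has no loop and is not loose, so its degree in $K$ is at least three. A link from $Z$ to $Y$ begins with an edge to a vertex outside $R$, so each vertex of $Z$ has at most 50 such links. Hence $3|Y|\le 14|Y|/5+50|Z|$, and $|Y|\le250|Z|$. ∎

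**Turning in the skeleton.** Suppose that a directed cycle $C$ of $K$ passes through $x\in X$. Let $t(x)$ be the value of $\tau$ at $x$ plus the sum of $\tau$ over the inner vertices of the link leaving $x$. It is computed in constant time from the two links of $C$ at $x$, and
$$\mathrm{rot}(C)=\sum_{x\in X\cap C}t(x).$$

### 5.2 Query Algorithm

If $\rho>k$, we answer **no**. Otherwise $|X|=O(k)$ by Lemma 8.

A vertex outside $X$ that lies on a cycle is an inner vertex of a chain, and either end of that chain hits all the cycles it hits. So some minimum feedback vertex set lies in $X$. It remains to find a largest $U\subseteq X$ such that $K[U]$ is acyclic.

A labeling specifies a set $U\subseteq X$ of kept vertices. It also gives each link of $K[U]$ a direction and declares it *marked* or *unmarked*. The other edges of $G[X]$ have label 0. The label of a chain also records which of its ends are kept, so that each end can check its own entry. A labeling is *admissible* if these entries are correct and:

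- **(F1)** $U$ contains no triangle of $G$;
- **(F2)** every vertex has at most one outgoing link;
- **(F3)** every vertex has equally many marked incoming and marked outgoing links.

By (F1), each cell has at most two kept vertices, so admissible labelings are sparse. By (F2) and (F3), the marked links form disjoint directed cycles. These define $t(x)$ on their vertices, and we put $t(x)=0$ elsewhere.

Give an admissible labeling the weight
$$\prod_{x\in U}(-1)^{t(x)}\zeta\ \in\mathbb Z[\zeta],$$
and give all other labelings weight zero. This is a product of local weights.

**Lemma 9.** *In the total weight, the coefficient of $\zeta^u$ is nonnegative. It is positive exactly when $K[U]$ is acyclic for some $U$ of size $u$.*

*Proof.* Fix $U$ and directions satisfying (F1) and (F2). A cycle of $K[U]$ has as many links as vertices, so by (F2) it is directed. Again by (F2), distinct cycles are vertex-disjoint. The admissible markings thus correspond to the subsets of these cycles.

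All triangles of $G$ lie in $X$. Hence, by (F1), the vertex set in $G$ of each such cycle contains no triangle, and the cycle is plain. Its turning number is odd by Lemma 2. Summing over the markings gives
$$\zeta^{|U|}\prod_{C\text{ cycle of }K[U]}\big(1+(-1)^{\mathrm{rot}(C)}\big).$$
This equals $\zeta^{|U|}$ if $K[U]$ is acyclic, and zero otherwise.

Finally, if $K[U]$ is acyclic, then (F1) holds, and directing each tree towards a root satisfies (F2). ∎

Lemma 3 computes the total weight in $2^{O(\sqrt k)}$ time, since all polynomials involved have $\mathrm{poly}(k)$ bits. Its degree $u$ is the largest size of $U$. To find $U$, we go through the vertices of $X$. We force each to be kept if the coefficient of $\zeta^u$ stays positive, and otherwise force it not to be kept. We report $X\setminus U$ if its size is at most $k$, and answer **no** otherwise.

### 5.3 Update Algorithm

We use two operations that preserve validity. They streamline the push-pop and cleaning steps of [1].

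**Pin.** This operation moves a vertex $v\notin X$ into $X$. Let $T$ be the tree containing $v$.

If $T$ has at most one leg, we simply move $v$. Each component of $T\setminus\{v\}$ gains one leg, so it has at most two.

Suppose that $T$ has two legs, attached at $a,b\in T$. We first move the median $m$ of $a,b,v$. Each component of $T\setminus\{m\}$ gains one leg and keeps at most one old leg. If $v\ne m$, its component contains neither $a$ nor $b$. It therefore has one leg, and the first case applies.

**Release.** This operation moves a loose vertex $x$ into the forest. Since $x$ has no loop, it has only one edge to each adjacent tree. Thus $x$ and these trees merge into one tree. Its legs correspond to the links at $x$, so there are at most two.

Both operations move only vertices outside the core, which have at most 50 neighbors. Each operation therefore adds or removes $O(1)$ forest edges. We distribute the $O(1)$ legs involved among the new trees, and read the turning sums of new chains from the path summaries. This takes $O(\log n)$ time. The links at a vertex of $X\setminus R$ can be listed in the same time, by inspecting its neighbors.

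**Inserting or deleting a point $p$.** Lemma 6 gives the new core $R'$. We then perform four steps.

1. In the old graph, pin each vertex outside $X$ that belongs to $R'$, equals $p$, or is adjacent to $p$. By Lemma 6, there are $O(1)$ such vertices.
2. Insert $p$ into $V$ and $X$, or delete it from both, and set $R:=R'$. All neighbors of $p$ are in $X$, so no tree or leg changes and $X$ is valid.
3. Release loose vertices until none remains.
4. Repair $\mathcal S$.

**Lemma 10.** *Steps 3 and 4 take $O(\log n)$ time.*

*Proof.* A vertex that is loose after Step 2 is new in $X$, has left the core, or has had an incident link changed. In the last case, it is an end of a leg of a tree split in Step 1, or a neighbor of $p$ outside $R'$. So we know $O(1)$ candidates that include all loose vertices.

Let $\Phi$ be the sum of $3-\deg_K(x)$ over the loose vertices $x$. Initially $\Phi=O(1)$. A release destroys no loop.

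- Releasing a vertex of degree two merges its two links, and releasing a vertex of degree zero changes no link. No other degree changes, so $\Phi$ drops by at least one.
- Releasing a vertex of degree one removes a term equal to two. It lowers one other degree by one, which adds at most one to $\Phi$.

Thus there are $O(1)$ releases. After each, only the other ends of its links need to be checked.

Altogether, $O(1)$ vertices and links of $K\setminus R$ have changed. We discard the cycles of $\mathcal S$ that used any of them. A cycle that can now be added to $\mathcal S$ uses a changed vertex or link, or meets a discarded cycle. Since $K\setminus R$ has degree at most 50, we can list all such cycles with at most six links by exploring $O(1)$ vertices. We add them greedily. ∎

**Theorem 11.** *Feedback Vertex Set has a data structure of size $O(n)$ with $O(\log n)$ update time and $2^{O(\sqrt k)}$ query time, both in the worst case.*

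## 6 Dynamic Cycle Packing Problem

In this section, we answer Cycle Packing queries with the data structure of Section 5. Even one cycle may have $\Omega(n)$ vertices, so we report a cycle as a sequence of links, naming each chain by its legs. If desired, the link-cut trees list the inner vertices in $O(\log n)$ time each.

If $\rho\ge k$, we report $k$ members of $\mathcal Q\cup\mathcal S$. From now on, $\rho<k$, and so $|X|=O(k)$.

### 6.1 Structured Solutions

A *cell triangle* is a triangle contained in one cell.

**Lemma 12.** *Some maximum family of vertex-disjoint cycles consists of cell triangles and a family $\Gamma$ of plain cycles with the following properties.*

1. *Each cell contains $O(1)$ vertices of $\Gamma$.*
2. *The cycles of $\Gamma$ can be colored with $O(1)$ colors so that cycles of the same color are disjoint as curves.*

*Proof.* Among the maximum families, choose one with the most cell triangles and, subject to this, the fewest vertices. Let $\Gamma$ consist of its members other than cell triangles. Every member is an induced cycle, so it is plain. For the same reason, a member of $\Gamma$ has at most two vertices in any cell.

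Suppose that more than $2\cdot25^2$ members of $\Gamma$ have a vertex in a cell $\Box$. On each of them, take one such vertex together with its predecessor and successor. Three members agree on both the cell of the predecessor and the cell of the successor. Their nine chosen vertices form three disjoint cell triangles. Substituting these for the three members contradicts our choice. This proves (1).

Now take any $m$ members of $\Gamma$. Let $W$ be their vertex set, and suppose that $e$ pairs of them intersect as curves. By Lemma 1, each such pair yields a triangle of $G[W]$ that has vertices on exactly those two cycles. So $G[W]$ has at least $e$ triangles.

By (1), $G[W]$ has bounded degree, so $\Omega(e)$ of these triangles are pairwise disjoint. They could replace the $m$ cycles, and the family is maximum. Hence $e=O(m)$. Thus every nonempty subfamily of $\Gamma$ has a member intersecting only $O(1)$ others, and greedy coloring gives (2). ∎

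### 6.2 Dynamic Programming Algorithm

A labeling leaves each link unused, with label 0, or gives it a direction and one of the $O(1)$ colors of Lemma 12. Vertices have label 0. A sparse labeling is *admissible* if:

- **(C1)** each vertex has either no used link, or exactly one incoming and one outgoing used link, both of the same color;
- **(C2)** no two vertex-disjoint edges of $G$ that lie on used links of the same color intersect.

Let $f_\Box$ be the number of vertices of $X$ in $\Box$ with no used link. The *value* of an admissible labeling is
$$\sum_{x\text{ has a used link}}t(x)\;+\;\sum_\Box\lfloor f_\Box/3\rfloor .$$

**Lemma 13.** *The largest value equals the maximum number of vertex-disjoint cycles of $G$. A labeling of that value yields a maximum family.*

*Proof.* By (C1), the used links of an admissible labeling form disjoint directed cycles, each of one color. By (C2), these cycles are plain. So each contributes at most one to the first sum, by Lemma 2. The unused vertices supply $\sum_\Box\lfloor f_\Box/3\rfloor$ further disjoint triangles. The number of cycles obtained is therefore at least the value.

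Conversely, take the colored family of Lemma 12, and orient each cycle of $\Gamma$ so that $\mathrm{rot}=1$. The resulting labeling is sparse for a suitable constant $c$, and it is admissible. The first sum equals $|\Gamma|$. The cell triangles of the family lie in $R\subseteq X$ and avoid $\Gamma$, so the second sum is at least their number. ∎

Condition (C1) and the terms of the value are local. For (C2), suppose that two vertex-disjoint edges intersect. Lemma 1 gives a triangle formed by one of them and an end $a$ of the other. This triangle lies in $R\subseteq X$. So each of the two edges is the first or last edge of a link incident to a vertex in a cell near $\Box_a$, and $w_{\Box_a}$ can detect the violation.

Lemma 3 over $(\max,+)$ now finds a labeling of largest value in $2^{O(\sqrt k)}$ time.

**Theorem 14.** *Cycle Packing has a data structure of size $O(n)$ with $O(\log n)$ update time and $2^{O(\sqrt k)}$ query time, both in the worst case.*

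## 7 Conclusion

In this paper, we reproved the dynamic bounds of [1], replacing the bookkeeping of connectivity in the kernel by sums of turning numbers. The argument relies on two facts: crossings force triangles, and vertices far from triangles have bounded degree. It would be interesting to extend it to disks of arbitrary radii, where the second fact fails.

## A Paths and Cycles on Exactly $k$ Vertices

In this appendix, we prove Lemma 4. There are $O(k^3)$ points, and we may assume $k\ge3$. The exchange of edges below comes from [13, 16], the marking is adapted from [14], and dynamic programming over strips of the grid appears in [13].

### A.1 Structured Solutions

A *route* is a directed path or a directed cycle, according to the problem. A *solution* is a route on $k$ vertices. A *hop* is an edge between different cells. A route is *tidy* if it has at most one hop for each ordered pair of cells.

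If two hops $ab$ and $a'b'$ of a route both go from cell $A$ to cell $B$, we can *exchange* them for $aa'$ and $bb'$, reversing the part in between. This keeps the vertex set and reduces the number of hops. So if there is a solution, there is a tidy one.

**Marking.** For each pair of distinct near cells, take a maximal matching of the hops between them. If it has more than 100 edges, mark the ends of 101 of them. Otherwise mark all its ends and, for each end, 51 of its neighbors in the other cell, or all of them if there are fewer. Each cell has $O(1)$ marked points, and the following holds.

> $(*)$ Let $ab$ be a hop with $a\in A$ unmarked and $b\in B$. Let $Z$ have at most 50 points in each cell. Then some edge $a'b'$ with marked ends has $a'\in A\setminus Z$ and $b'\in(B\setminus Z)\cup\{b\}$.

Indeed, in the first case one of the 101 edges avoids $Z$. In the second case $a$ is unmatched, so $b$ is matched and has 51 marked neighbors in $A$.

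Number the points of each cell $1,2,\dots$, with the marked points first. The *weight* of a hop is the sum of the numbers of its ends. An edge $uv$ *opens* $\Box_u$ if $\Box_u=\Box_v$ or $u$ is unmarked. The *capacity* $\mathrm{cap}(D)$ of a route $D$ is the number of points in the cells opened by its edges. Put $T=150k$.

**Lemma 15.** *Let $D$ be a tidy route with at most $k-2$ vertices, at most 50 of them in any cell, and with $\mathrm{cap}(D)\ge T$. Then some solution has hops between the same ordered pairs of cells as $D$, each of them either unchanged or with both ends marked.*

*Proof.* At most $k$ cells are open, so the open cells with more than 100 points contain at least $50k$ points. Divide these cells into 25 classes by their indices modulo five. One class contains at least $2k$ points.

Let $A$ be a cell of this class, with $n_A$ points. We can lengthen $D$ by any amount from 2 to $n_A-50$. If $D$ has an edge inside $A$, we subdivide it with unused points of $A$. Otherwise $D$ has a hop $ab$ with $a\in A$ unmarked. We apply $(*)$ with $Z=V(D)$. We then reroute the hop through $a$, further unused points of $A$, and $a',b',b$, omitting $b'$ if it equals $b$.

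No cell is near two cells of the class, so these changes are independent. Each $n_A-50$ exceeds 50, and their sum is at least $k$. Hence every total increase from 2 to $k$ is attainable. ∎

Call a route *light* if it is tidy and its hops have total weight $O(k)$. Call it *thin* if there is a vertex $r$ such that, when the cells are sorted by their graph distance from $r$, only $O(1)$ of its hops join any prefix to the remaining cells. The constants here are absolute. We use two sufficient conditions.

- A tidy route with at most $k$ vertices and capacity $O(k)$ is light. Each cell contains $O(1)$ ends of its hops, and each such end is marked or lies in an open cell.
- A route through $r$ with $O(1)$ vertices at each distance from $r$ is thin. If the last cell of a prefix has distance $i$, then a hop crossing out of that prefix has both ends at distances between $i-1$ and $i+2$.

**Lemma 16.** *If there is a solution, then there is a light or a thin one.*

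*Proof.* We start with an observation on a cycle $D$. If $D$ is isometric in $G$, it has at most two vertices at each distance from any of its vertices, so it is thin. Otherwise choose $x,y\in D$ with $d_G(x,y)<d_D(x,y)$ and $d_G(x,y)$ minimum. By minimality, a shortest $x$–$y$ path $S$ is internally disjoint from $D$. Together with the two arcs of $D$, it forms two cycles shorter than $D$. One of them has capacity at least $\mathrm{cap}(D)/2$, and we call it a *shortening* of $D$.

Let $C$ be a tidy solution. If $\mathrm{cap}(C)<4T$, then $C$ is light. Otherwise we claim that either $C$ is thin, or some route with at most $k-2$ vertices has capacity at least $T$.

For a path, remove the last two vertices. Each removed edge costs less than $2k$ in capacity, so the claim holds.

For a cycle, we may assume that $C$ is not isometric. Let $D_1=P\cup S$ be a shortening, where $P$ and $Q$ are the arcs of $C$ between $x$ and $y$. If $D_1$ has at most $k-2$ vertices, or has a shortening itself, the claim holds. Otherwise $D_1$ is isometric and has $k-1$ vertices. Then $Q$ has $d_G(x,y)+1$ edges, so its vertex $i$ steps from $x$ is at distance $i-1$ or $i$ from $x$. Thus $P$ and $Q$ each have at most two vertices at each distance from $x$, and $C$ is thin. This proves the claim.

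Assume that $C$ is not thin. Among the routes of capacity at least $T$, choose $D$ with the fewest vertices and then the fewest hops. It has at most $k-2$ vertices. It is tidy, because an exchange leaves both cells involved open.

The route $D$ is not contained in one cell, since $T>k$. It has no three consecutive vertices in one cell, since the middle one could be dropped without losing capacity. Each cell is entered by at most 24 hops, so it contains at most 50 vertices of $D$. Extend $D$ to a solution $C'$ by Lemma 15.

If $\mathrm{cap}(D)<2T$, then $D$ is light, and so is $C'$. Otherwise, by minimality, $D$ is not a path and has no shortening. So it is an isometric cycle and is thin. Then $C'$ is thin as well, since its hops join the same cells. ∎

### A.2 Dynamic Programming Algorithm

We guess the ends $s,t$ of the path, or an edge $st$ of the cycle. It remains to find an $s$–$t$ path on $k$ vertices, given that some such path $\pi$ is light or thin.

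**States.** A *state* $(A,F)$ consists of a set $A$ of cells and a set $F$ of hops with exactly one end in $A$. The path $\pi$ *induces* the state in which $F$ consists of all its hops of this kind.

We construct a family of $2^{O(\sqrt k)}$ states, each with $|F|=O(\sqrt k)$. It will have the property that the block can be split recursively in two, down to single cells, so that every state induced by $\pi$ along the way belongs to the family.

For thin paths, take all single cells and all prefixes for every $r$, each with all sets of $O(1)$ hops. These are polynomially many states, and we split off one cell at a time.

For light paths, let $\Lambda=O(k)$ bound the total weight. The *load* of a side of a rectangle of cells is the total weight of the hops of $\pi$ that have one end in the rectangle and the other beyond the line of that side. We can split so that every side of length $L$ has load at most $4\Lambda/L$.

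Indeed, all loads are initially zero. Consider a rectangle of width $W\ge2$ and height $L\le W$; the other case is symmetric. A hop crosses at most two of its $W-1$ interior vertical grid lines. So one of these lines is crossed by weight at most $2\Lambda/(W-1)\le4\Lambda/L$. We cut along it. The two new sides satisfy the bound, and the other sides gain neither length nor load.

At a side of length $L$, hops can join only $O(L)$ ordered pairs of cells. For each pair, record the numbers of the two ends of its hop, or two zeros if it has none. This gives a vector of $m=O(L)$ nonnegative integers with sum at most $h=\lfloor4\Lambda/L\rfloor$. The number of such vectors is
$$\binom{m+h}{m}=\sum_i\binom mi\binom hi\le\sum_i\frac{(mh)^i}{(i!)^2}\le e^{2\sqrt{mh}}=2^{O(\sqrt k)}.$$
Each vector describes at most $\min(m,h)=O(\sqrt k)$ hops. We add to the family all rectangles, with all choices of vectors for their four sides.

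**Tables.** For a state $(A,F)$, let $U$ consist of $F$ and those of $s,t$ that lie in $A$. A *partial solution* is a family of disjoint paths in $A$ whose ends are assigned bijectively to the elements of $U$. A hop is assigned to its end in $A$, each of $s,t$ is assigned to itself, and a one-vertex path counts as having two ends.

A partial solution pairs up the elements of $U$. So does the part of a solution outside $A$, once we add an auxiliary edge $st$. The two parts form a solution exactly when their vertex counts add up to $k$ and their pairings form a single cycle.

We use the following theorem of [9]. Given a family of partitions of $U$, one can select at most $2^{|U|}$ of them, in time $2^{O(|U|)}$ times a polynomial in the size of the family, with this property: for every partition $q$, if some member of the family joins with $q$ to give a single block, then so does a selected member. For each state and each vertex count, we store only partial solutions with the selected pairings.

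For a single cell, $|F|=O(1)$. We try all pairings and pad the paths with other points of the clique. We process the larger sets in order of size. For $A=A_1\sqcup A_2$, we glue all stored partial solutions of states on $A_1$ and $A_2$ that agree on the hops between them. We discard a result if it contains a cycle or its state is not in the family, and then apply the selection. The total time is $2^{O(\sqrt k)}$.

For correctness, we prove the following by induction along the splitting for $\pi$. If an $s$–$t$ path $\pi'$ on $k$ vertices has the same hops incident to $A$ as $\pi$, then some stored partial solution can replace its part inside $A$.

This is clear for a single cell. For $A=A_1\sqcup A_2$, first replace the part inside $A_1$. The hops incident to $A_2$ are unchanged, so we can then replace the part inside $A_2$. The algorithm glues these two partial solutions, and the selection retains one that fits the rest of $\pi'$.

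Taking $A$ to be the whole block, the algorithm finds a solution. This proves Lemma 4. ∎
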